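# When Does Risk Aversion Reduce Risk? Safe Choices from Convex Menus

Claude

*Autonomous unpublished manuscript*

**Abstract.** We characterize the decision problems in which a more risk-averse agent takes less risk, whatever her beliefs. On any closed convex menu of state-contingent payoffs, the weakest version of this prediction, a lower mean, is equivalent to dominance in the increasing convex order. On a polyhedral menu it holds exactly when every trade of minimal support is ranked by a marginal version of Pease and Whitmeyer's safety relation. This yields a classification of asset markets: the prediction holds if and only if the market splits into pieces that are complete or have one risky asset. In every other market it can be strictly reversed, even with decreasing absolute risk aversion. On a compact menu, it survives every endowment if and only if contingent claims are gross substitutes.

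***Keywords:*** Risk Aversion; Comparative Statics; Incomplete Markets; Stochastic Dominance; Substitutes

***JEL Classifications:*** C61; D81; G11

## 1 Introduction

A more risk-averse person should take less risk. Pratt (1964) and Arrow (1965) proved this for an investor who divides her wealth between a bond and one risky asset. With several risky assets, Hart (1975) showed that there is no general result about portfolio weights. Dybvig and Wang (2012) therefore compared payoffs. In a complete market, the less risk-averse investor's payoff is distributed as the other's plus a nonnegative premium plus noise. They also gave incomplete markets in which this fails. Their results leave open which markets, and more generally which decision problems, deliver the prediction.

Pease and Whitmeyer (2023) solve the two-action problem, and do so without fixing a belief. They call one action *safer* than another if, at every belief, a preference for it survives an increase in risk aversion. Safety is not transitive, but it totally orders the actions of a monotone decision problem. Most menus of interest are not chains, however. An investor or an insurance buyer adjusts many margins at once, and most pairs of her options are not comparable.

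The main contribution of this paper is an exact condition for such problems. Theorem 3.1 first shows that, on a convex menu, the natural versions of the prediction coincide. Suppose only that greater risk aversion never raises the mean of the chosen payoff. Then it lowers that payoff in the increasing convex order, and everyone who is still more risk averse approves of the change. For polyhedral menus, the theorem reduces these properties to a test on *elementary trades*, the feasible adjustments that involve a minimal set of states. Each such trade, or its reverse, must be safe at the margin.

Theorem 3.2 carries out this test for all frictionless markets with a riskless asset. The two known cases, one risky asset and complete markets, turn out to be the only ones, apart from placing copies of them on separate events. In every other market there are a belief and two investors for whom the ordering is reversed: the *more* risk-averse investor holds the other's payoff plus a premium plus noise. Both utilities can be taken to be finite sums of exponentials.

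Theorem 4.1 allows an arbitrary uninsurable endowment. For a compact convex menu, the prediction holds for all endowments exactly when the menu's support function is submodular.

**Applications:** We consider three. First, with a stock that moves in each of two or more periods, the prediction holds only in binomial trees. Second, it holds in insurance and security design under the usual monotonicity constraints, with any disagreement about probabilities. Third, it holds for contingent claims traded subject to convex costs and position limits, and for risk sharing with any number of risk-averse counterparties.

### 1.1 Related Work

Dybvig and Wang (2012) is the closest paper. Besides complete markets, they treat two assets and two-fund separation; the latter restricts beliefs or utilities. Beiglböck, Muhle-Karbe, and Temme (2012) extend the complete-market result to continuous time. They also show that the ordering can be destroyed by adding an unlikely branch to a multiperiod model. These papers give sufficient conditions on the market and counterexamples. We hold the market fixed and give a necessary and sufficient condition. The positive half of Theorem 3.2 is essentially theirs together with Arrow's and Pratt's; the converse is new.

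Karlin and Novikoff (1963), Hammond (1974), and Jewitt (1987) compare two lotteries by single-crossing, and Pease and Whitmeyer (2023) give the belief-free version. Ross (1981) and Kihlstrom, Romer, and Williams (1981) study the failure of Arrow–Pratt comparisons under background risk and restore them by restricting preferences. We restrict the menu instead.

Several tools are borrowed. Moving along a path of utilities and measuring risk in utils goes back to Diamond and Stiglitz (1974). Weighted projections describe the sensitivity of optimal portfolios in Kramkov and Sîrbu (2006). Elementary vectors are from Rockafellar (1969). Lemma A.2 is a form of the classical Cauchy–Binet expansion of a weighted projection (Maurer, 1976; Ben-Tal and Teboulle, 1990).

Fujishige et al. (2004) and Galichon, Samuelson, and Vernet (2022) connect submodular support functions to two-coordinate exchanges and to gross substitutes. Schoot Uiterkamp (2022) characterizes the sets on which a single point optimizes a whole class of convex objectives. Our question is how the optimum moves when the objective changes.

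## 2 Model

The set of states $\Theta$ is finite, except in §4.3. An *action* is a vector of monetary payoffs $x\in\mathbb R^\Theta$. The decision-maker (DM) chooses from a nonempty closed convex *menu* $A\subseteq\mathbb R^\Theta$. Her belief $\mu$ has full support unless we say otherwise. Her utility belongs to $\mathcal U$, the set of $C^2$ functions $u:\mathbb R\to\mathbb R$ with $u'>0>u''$. Her optimal action, when it exists, is unique and is denoted $x(\mu,u)$.

A utility $v$ is *more risk averse* than $u$ if it is an increasing concave transformation of $u$; equivalently, if $v'/u'$ is nonincreasing. A *comparison* is a triple $(\mu,u,v)$ such that $v$ is more risk averse than $u$ and both optima exist. Utilities on an open interval, such as power utilities, are covered by our positive results. One extends them with constant absolute risk aversion outside a compact interval whose interior contains both optimal actions' payoffs.

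Products and functions of vectors are taken coordinatewise. A price vector $q\gg0$ *supports* $x\in A$ if $q\cdot x\ge q\cdot y$ for every $y\in A$. Thus $x=x(\mu,u)$ if and only if $\mu u'(x)$ supports $x$. Conversely, if $q$ supports $x$, then $x$ is optimal for any $u\in\mathcal U$ at the belief proportional to $q/u'(x)$.

We write $x\succeq_{icx}y$ if $\mathbb E_\mu h(x)\ge\mathbb E_\mu h(y)$ for every nondecreasing convex $h$. Equivalently, $x$ is distributed as $y$ plus a nonnegative random variable plus noise with conditional mean zero.

### 2.1 Safe Trades

A *trade* is a vector $c\in\mathbb R^\Theta$. Suppose $q\cdot c=0$, and let
$$C(s)=\sum_{\theta:\,x_\theta\le s}q_\theta c_\theta$$
be the value that $c$ delivers in the states where $x$ pays at most $s$.

**Definition 2.1.** The trade $c$ is *safe* at $(x,q)$ if $C(s)\ge0$ for all $s$. It is *ranked* at $(x,q)$ if $c$ or $-c$ is safe there.

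Summation by parts shows that $c$ is safe if and only if
$$\sum_\theta q_\theta\, g(x_\theta)\,c_\theta\ge0\quad\text{for every nonincreasing }g. \tag{1}$$
Take $q=\mu u'(x)$ and $g=v'/u'$. Then (1) says that a DM with utility $u$ is indifferent to $c$ at the margin, and every more risk-averse DM weakly favors it.

Say that $c$ *moves money downward* at $x$ if $x_\theta\le x_{\theta'}$ whenever $c_\theta>0>c_{\theta'}$. Such a trade is safe at $(x,q)$ for every $q\gg0$ with $q\cdot c=0$, because $C$ first rises and then falls to zero. Pease and Whitmeyer (2023, Theorem 3.1) show that $y$ is safer than $x$ if and only if $x_{\theta'}\ge y_\theta$ and $y_{\theta'}\ge x_\theta$ whenever $y_\theta>x_\theta$ and $y_{\theta'}<x_{\theta'}$. So moving money downward is the limit of their condition for $y=x+\varepsilon c$ as $\varepsilon\downarrow0$.

Let $L(x)$ be the subspace of trades $c$ such that $x\pm\varepsilon c\in A$ for small $\varepsilon>0$. Every $q$ that supports $x$ is orthogonal to $L(x)$.

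**Definition 2.2.** A nonzero vector of a subspace is *elementary* if its support is minimal among the subspace's nonzero vectors. An *elementary trade at $x$* is an elementary vector of $L(x)$.

An elementary vector is determined by its support, up to scale.

## 3 Main Results

**Theorem 3.1.** *Let $A$ be closed and convex. For a comparison $(\mu,u,v)$, write $x=x(\mu,u)$ and $y=x(\mu,v)$. The following are equivalent:*

1. *In every comparison, $\mathbb E_\mu x\ge\mathbb E_\mu y$.*
2. *In every comparison, $x\succeq_{icx}y$.*
3. *In every comparison, for all nondecreasing concave $\phi$ and nondecreasing convex $\psi$,*
$$\mathbb E_\mu\phi(v(y))\ge\mathbb E_\mu\phi(v(x))\quad\text{and}\quad\mathbb E_\mu\psi(u(x))\ge\mathbb E_\mu\psi(u(y)).$$

*If $A$ is a polyhedron, they are also equivalent to:*

4. *For every $z\in A$ and every $q\gg0$ supporting $z$, each elementary trade at $z$ is ranked at $(z,q)$.*

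*Proof.* For $3\Rightarrow2$, take $\psi=h\circ u^{-1}$. For $2\Rightarrow1$, take $h$ to be the identity. Appendix A.1 proves $1\Rightarrow3$ and, for polyhedra, $4\Rightarrow3$ and $1\Rightarrow4$. ∎

We call a menu with these properties *risk-monotone*. Property 1 is the trade-off between risk and return, and Property 2 is Dybvig and Wang's ordering. Property 3 says that everyone more risk averse than $v$ prefers $y$, while everyone less risk averse than $u$ prefers $x$. In particular, $y$ has the better worst case and $x$ has the better best case.

Property 4 mentions neither beliefs nor utilities. A polyhedron has finitely many faces, each with finitely many elementary trades up to scale, and there are finitely many orderings of the states. The property can therefore be checked by finitely many linear programs. It holds, in particular, if every elementary trade or its reverse moves money downward.

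### 3.1 Intuition

Raise risk aversion slightly, multiplying marginal utility by $1+\delta g$ with $g$ nonincreasing. Within a face of the menu, the optimal action $x$ moves at the rate
$$\dot x=\sum_k\omega_k\Big(\sum_\theta q_\theta\, g(x_\theta)\,c^k_\theta\Big)c^k, \tag{2}$$
where the $c^k$ are elementary trades and the weights $\omega_k$ are positive. The DM takes each elementary trade in proportion to how much the change in her preferences favors it. If every $c^k$ is ranked, then (1) shows that she takes each in its safe direction.

Conversely, the weights depend on her local risk aversion, and we can isolate any one trade by making her very risk averse at the payoffs it leaves alone. For example, take four states and the menu spanned by the zero-cost payoffs
$$c=(0,1,-1,1)\quad\text{and}\quad c'=(-1,0,0,1).$$
The prices $q=(1,1,2,1)$ support every action. At $x=3c'-c=(-3,-1,1,2)$, the running sums of $qc$ are $0,1,-1,0$, so $c$ is not ranked.

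A DM who is very risk averse near $-3$ will barely change her payoff in the first state, which leaves $c$ as her only margin. Extra concavity between $-1$ and $1$ makes her buy more of $c$, in order to protect the second state. But this also raises her best payoff. If the fourth state is likely enough, it raises her mean.

### 3.2 Markets

A *market* has a riskless asset and $d$ risky assets with excess returns $R_\theta\in\mathbb R^d$. At wealth $w$, the menu is
$$A=\{(w+h\cdot R_\theta)_{\theta\in\Theta}:h\in\mathbb R^d\}.$$
We assume no arbitrage: $\sum_\theta q_\theta R_\theta=0$ for some $q\gg0$.

Let $\mathcal R$ be the set of distinct nonzero return vectors. Its *blocks* are the cells of the finest partition of $\mathcal R$ whose cells have linearly independent spans. (These are the connected components of the matroid of $\mathcal R$; see Oxley, 2011.) Each block defines an event. The investor solves a separate problem on each of these events and cannot move wealth between them.

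Each block is itself free of arbitrage, so it has more elements than its span has dimensions. A block is *one-dimensional* if it spans a line, so that there is a single risky asset on its event. It is *complete* if the number of its elements exceeds its dimension by exactly one. In that case every zero-cost claim contingent on its return vectors is available.

**Theorem 3.2.** *A market is risk-monotone if and only if each of its blocks is one-dimensional or complete.*

*In every other market there are $u,v\in\mathcal U$, with $v$ more risk averse than $u$, and a belief $\mu$, possibly without full support, such that*
$$x(\mu,v)\succeq_{icx}x(\mu,u)\quad\text{and}\quad\mathbb E_\mu x(\mu,v)>\mathbb E_\mu x(\mu,u).$$
*Both $u'$ and $v'$ are finite sums of terms $\gamma e^{-as}$ with $\gamma,a>0$. For the same $u$ and $v$, the strict inequality between means also holds at some full-support belief.*

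Without full support, the optimal payoffs are unique on the support of $\mu$, which is all that matters here.

*Proof.* $(\Leftarrow)$ The space of trades is a direct sum of subspaces supported on the blocks' events. Hence each elementary trade $c$ is supported on one of them.

On a one-dimensional block, every action has the form $w+\lambda c$. On a complete block, $c$ is positive at one return vector, negative at another, and zero elsewhere. In both cases $c$ or $-c$ moves money downward at every action, and Theorem 3.1 applies.

$(\Rightarrow)$ See Appendix A.2. ∎

If $d\ge2$, there are at least $d+2$ states, and any $d$ of the return vectors are linearly independent, then $\mathcal R$ is a single block that is neither one-dimensional nor complete. So failure is generic in incomplete markets with several risky assets. The usual restrictions on utility do not prevent it: sums of exponentials have decreasing absolute risk aversion and derivatives of alternating sign.

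## 4 Further Results

### 4.1 Endowments

Suppose the DM also receives an endowment $e\in\mathbb R^\Theta$, so that her menu is $A+e$. The endowment can put the states in any order. Let $\sigma(q)=\max_{x\in A}q\cdot x$ be the support function of $A$.

**Theorem 4.1.** *Let $A$ be compact and convex. Then $A+e$ is risk-monotone for every $e$ if and only if $\sigma$ is submodular on positive prices:*
$$\sigma(p\vee q)+\sigma(p\wedge q)\le\sigma(p)+\sigma(q)\quad\text{for all }p,q\gg0.$$

*Proof.* See Appendix A.3. ∎

View $A$ as a technology for producing contingent claims, with profit function $\sigma$. Submodularity says that a higher price for one claim lowers the supply of every other claim. This is the gross substitutes property.

### 4.2 Partial Knowledge of Beliefs

An analyst may know the distribution of states approximately. Our test remains exact however precise that knowledge is.

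**Proposition 4.2.** *Let $A$ be a polyhedron and $M$ a relatively open set of full-support beliefs. Restricted to beliefs in $M$, Properties 1, 2, and 3 are each equivalent to the following: whenever $x=x(\mu,u)$ with $\mu\in M$ and $u\in\mathcal U$, every elementary trade at $x$ is ranked at $(x,\mu u'(x))$.*

*Proof.* See Appendix A.1. ∎

### 4.3 General State Spaces

Let $\Theta$ be any measurable space with measurable singletons, and let $R:\Theta\to\mathbb R^d$ be bounded and measurable. No arbitrage now means that $h\cdot R\ge0$ everywhere implies $h\cdot R=0$ everywhere. Blocks are defined as before, and there are at most $d$ of them.

**Corollary 4.3.** *If each block is one-dimensional or complete, Property 3 holds at every belief for which both optima exist. Otherwise, the $\succeq_{icx}$ reversal in Theorem 3.2 occurs at a finitely supported belief.*

*Proof.* See Appendix A.4. ∎

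## 5 Applications

### 5.1 Dynamic Trading

An investor trades a bond and a stock on a finite event tree with $T\ge2$ periods and no arbitrage, and she cares about terminal wealth. The discounted price changes along the branches leaving each node are distinct and nonzero. States are paths, and a position at each nonterminal node counts as a separate risky asset.

**Corollary 5.1.** *This market is risk-monotone if and only if every nonterminal node has exactly two branches.*

*Proof.* The paths have distinct, nonzero return vectors. We show that these form one block. Let $E$ be the event of a block, so that $\mathbf 1_Ez$ is a trading gain whenever $z$ is.

Suppose $E$ is determined by date $t+1$, as it is when $t+1=T$. Let $z$ be the gain from holding one share at a single date-$t$ node. The gain $\mathbf 1_Ez$ is determined by date $t+1$ and vanishes off that node. Under a martingale measure, its date-$t$ value has mean zero and vanishes at all other nodes, so it is zero. Hence $\mathbf 1_Ez$ is a multiple of $z$. As $z$ is nonzero on every path through the node, $E$ contains all of those paths or none. By backward induction, $E=\Theta$.

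The dimension of this block is the number $m\ge2$ of nonterminal nodes. Each has at least two branches, so the number of paths is $m+1$ exactly when each has two. Apply Theorem 3.2. ∎

A single three-way branch anywhere in the tree is thus enough to permit a strict reversal.

### 5.2 Insurance and Securities

Label the states $1,\dots,n$, and let the menu be given by
$$0\le x_{\theta+1}-x_\theta\le\ell_\theta,\qquad \underline x_\theta\le x_\theta\le\overline x_\theta,\qquad p\cdot x\le w.$$
The bounds may be infinite, and $p$ is arbitrary.

For a security, the first constraints say that both the investor's and the firm's shares rise with cash flow. For insurance, order the states by decreasing loss. The first constraints then say that both the indemnity and the retained loss rise with the loss. The last constraint covers any premium that is linear on such indemnities. This includes distortion premiums and loaded expected values under the insurer's own belief.

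**Corollary 5.2.** *Every such menu is risk-monotone.*

*Proof.* Fix a supported action $x$. The binding constraints on increments partition the states into intervals. A trade is in $L(x)$ if and only if it is constant on each interval, vanishes on intervals where a floor or cap binds, and satisfies $p\cdot c=0$ if the budget binds.

Since only one equation links the intervals, an elementary trade involves at most two of them. It is orthogonal to a positive price vector, so it is positive on one interval and negative on another. Because $x$ is nondecreasing, the trade or its reverse moves money downward. ∎

### 5.3 Frictions and Risk Sharing

Call a nonempty menu *separable* if it has the form
$$\Big\{x:\ \underline x_\theta\le x_\theta\le\overline x_\theta\text{ for all }\theta,\ \ \sum_\theta K_\theta(x_\theta)\le b\Big\},$$
with finite bounds and continuous convex $K_\theta$. The $K_\theta$ may be the costs of contingent claims, including bid–ask spreads and price impact. The inequality may also be the participation constraint of a risk-averse counterparty with her own belief and endowment. Trading with several counterparties gives a sum of separable menus.

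**Corollary 5.3.** *If $A_1,\dots,A_m$ are separable, then $e+A_1+\dots+A_m$ is risk-monotone for every $e$.*

*Proof.* Support functions add, so by Theorem 4.1 it suffices to treat one separable menu. By the minimax theorem,
$$\sigma(q)=\inf_{\lambda>0}\Big\{\lambda b+\sum_\theta\max_{s\in[\underline x_\theta,\overline x_\theta]}\big(q_\theta s-\lambda K_\theta(s)\big)\Big\}.$$
The derivative of the inner maximum in $q_\theta$ is the maximizing $s$, which is nondecreasing in $q_\theta/\lambda$. The expression in braces is therefore submodular in $(q,\lambda)$. Minimizing over $\lambda$ preserves submodularity (Topkis, 1978). ∎

## 6 Discussion

Pease and Whitmeyer's pairwise comparison turns out to govern problems with many margins, provided it is applied to elementary trades. The known positive results for one risky asset and for complete markets both hold because those trades move money downward. No other frictionless market is risk-monotone, apart from combinations of these two. Constraints can restore the prediction, as they do in insurance, by simplifying the elementary trades.

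Two questions remain. For menus with curved boundaries we prove that Properties 1–3 coincide, but we give a condition on the menu alone only when endowments are unrestricted. Also, our reversals use utilities whose risk aversion varies sharply with wealth. Narrow families, such as power utilities, may admit more markets.

## References

Arrow, K. J. (1965). *Aspects of the Theory of Risk-Bearing.* Yrjö Jahnssonin Säätiö.

Beiglböck, M., J. Muhle-Karbe, and J. Temme (2012). Utility maximization, risk aversion, and stochastic dominance. *Mathematics and Financial Economics* 6. arXiv:1104.0761.

Ben-Tal, A., and M. Teboulle (1990). A geometric property of the least squares solution of linear equations. *Linear Algebra and its Applications* 139.

Diamond, P. A., and J. E. Stiglitz (1974). Increases in risk and in risk aversion. *Journal of Economic Theory* 8.

Dybvig, P. H., and Y. Wang (2012). Increases in risk aversion and the distribution of portfolio payoffs. *Journal of Economic Theory* 147.

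Fujishige, S., K. Makino, T. Takabatake, and K. Kashiwabara (2004). Polybasic polyhedra: structure of polyhedra with edge vectors of support size at most 2. *Discrete Mathematics* 280.

Galichon, A., L. Samuelson, and L. Vernet (2022). Monotone comparative statics for equilibrium problems. arXiv:2207.06731.

Hammond, J. S. (1974). Simplifying the choice between uncertain prospects where preference is nonlinear. *Management Science* 20.

Hart, O. D. (1975). Some negative results on the existence of comparative statics results in portfolio theory. *Review of Economic Studies* 42.

Jewitt, I. (1987). Risk aversion and the choice between risky prospects: the preservation of comparative statics results. *Review of Economic Studies* 54.

Karlin, S., and A. Novikoff (1963). Generalized convex inequalities. *Pacific Journal of Mathematics* 13.

Kihlstrom, R. E., D. Romer, and S. Williams (1981). Risk aversion with random initial wealth. *Econometrica* 49.

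Kramkov, D., and M. Sîrbu (2006). Sensitivity analysis of utility-based prices and risk-tolerance wealth processes. *Annals of Applied Probability* 16.

Maurer, S. B. (1976). Matrix generalizations of some theorems on trees, cycles and cocycles in graphs. *SIAM Journal on Applied Mathematics* 30.

Oxley, J. (2011). *Matroid Theory*, 2nd ed. Oxford University Press.

Pease, M., and M. Whitmeyer (2023). Playing it safe: actions attractive to the risk averse. arXiv:2310.17517.

Pratt, J. W. (1964). Risk aversion in the small and in the large. *Econometrica* 32.

Rockafellar, R. T. (1969). The elementary vectors of a subspace of $R^N$. In *Combinatorial Mathematics and Its Applications.* University of North Carolina Press.

Ross, S. A. (1981). Some stronger measures of risk aversion in the small and the large with applications. *Econometrica* 49.

Schoot Uiterkamp, M. H. H. (2022). A characterization of simultaneous optimization, majorization, and (bi)submodular polyhedra. arXiv:2201.06596.

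Topkis, D. M. (1978). Minimizing a submodular function on a lattice. *Operations Research* 26.

## A Omitted Proofs

We use one interpolation fact throughout. Suppose $u'$ and $u''$ are prescribed at finitely many points, or on finitely many disjoint compact intervals. If $u'>0>u''$ there, and $u'$ falls strictly from each point or interval to the next, then the prescription extends to some $u\in\mathcal U$.

### A.1 Theorem 3.1 and Proposition 4.2 Proofs

We need three lemmas. For a comparison $(\mu,u,v)$ and $t\in[0,1]$, put $u_t=(1-t)u+tv$. If $t<t'$, then $u_{t'}'/u_t'$ is an increasing function of $v'/u'$. So risk aversion rises with $t$.

**Lemma A.1.** *The optimum $x(t)=x(\mu,u_t)$ exists and is Lipschitz in $t$. Let $q(t)=\mu u_t'(x(t))$. Then $q(t)\cdot\dot x(t)=0$ at each $t\in(0,1)$ where the derivative exists. If $\dot x(t)$ is safe at $(x(t),q(t))$ for almost every $t$, the inequalities in Property 3 hold for this comparison.*

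*Proof.* Let $U_t(z)=\mathbb E_\mu u_t(z)$ and $Z=\{z\in A:U_0(z)\ge U_0(x(1))\}$. If the closed convex set $Z$ were unbounded, it would contain a ray from $x(0)$. Along that ray the concave function $U_0$ would be bounded below, hence nondecreasing, contradicting the uniqueness of $x(0)$. So $Z$ is compact. Every action outside $Z$ is worse than $x(1)$ under $U_0$ and $U_1$. Thus $x(t)$ exists and lies in $Z$.

On $Z$, the $U_t$ are strongly concave with a common modulus $m>0$. Adding the first-order conditions at $s$ and $t$ gives
$$m\|x(t)-x(s)\|^2\le(\nabla U_t-\nabla U_s)(x(s))\cdot(x(t)-x(s)).$$
The right side is at most a constant times $|t-s|\,\|x(t)-x(s)\|$, so the path is Lipschitz. The function $s\mapsto q(t)\cdot x(s)$ is maximized at $s=t$, which gives $q(t)\cdot\dot x(t)=0$.

If $\phi$ is $C^1$, nondecreasing, and concave, then for almost every $t$,
$$\frac{d}{dt}\mathbb E_\mu\phi(v(x(t)))=\sum_\theta q_\theta(t)\,g(x_\theta(t))\,\dot x_\theta(t),\qquad g=\phi'(v)\,\frac{v'}{u_t'}.$$
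Here $g$ is a product of nonnegative nonincreasing functions, so the derivative is nonnegative by (1). For $\psi\circ u$, the corresponding factor $\psi'(u)u'/u_t'$ is nondecreasing, so the derivative is nonpositive. Integrate over $t$. General $\phi$ and $\psi$ follow by uniform approximation on compact intervals. ∎

**Lemma A.2.** *Let $L$ be a subspace and let $W\gg0$ be a vector of weights. There are elementary vectors $c^k$ of $L$ and numbers $\omega_k>0$ with the following property. If $z\in L$ satisfies $\sum_\theta W_\theta z_\theta y_\theta=f\cdot y$ for all $y\in L$, then $z=\sum_k\omega_k(f\cdot c^k)c^k$.*

*Proof.* Assume $m=\dim L\ge1$. Let the columns of $B$ be a basis of $L$, and denote the rows of $B$ by $B_\theta$. With $G=B^\top\operatorname{diag}(W)B$, we have $z=BG^{-1}B^\top f$.

For a set $S$ of $m-1$ states, let $D_S(\xi)$ be the determinant with rows $(B_\theta)_{\theta\in S}$ and $\xi$. Put $W_S=\prod_{\theta\in S}W_\theta$. The matrix $G+\xi\eta^\top$ is the product of $B^\top\operatorname{diag}(W)$ with the column $\xi$ appended and $B$ with the row $\eta$ appended. The Cauchy–Binet formula therefore gives
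$$(\det G)\,\eta^\top G^{-1}\xi=\det(G+\xi\eta^\top)-\det G=\sum_SW_SD_S(\xi)D_S(\eta).$$
Define $c^S\in L$ by $c^S_\theta=D_S(B_\theta)$. Taking $\xi=B^\top f$ and $\eta=B_\theta$ yields
$$z=\sum_S\frac{W_S}{\det G}\,(f\cdot c^S)\,c^S.$$
If $c^S\ne0$, the rows in $S$ are independent, so the vectors of $L$ that vanish on $S$ form a line. That line contains $c^S$, which is therefore elementary. ∎

**Lemma A.3.** *Let $c$ be an elementary vector of $L$, let $q\gg0$ be orthogonal to $L$, and let $g\ge0$ be smooth and nonincreasing. Fix $x$. Let $u_N\in\mathcal U$ have absolute risk aversion $a^N_\theta$ at $x_\theta$, and suppose that, as $N\to\infty$, $a^N_\theta$ has a finite positive limit where $c_\theta\ne0$ and tends to infinity elsewhere.*

*At the belief proportional to $q/u_N'(x)$, for small $\delta\ge0$, the utility with derivative $u_N'(1+\delta g)$ has optimum $x+\delta z^N+o(\delta)$ on $x+L$. Moreover, for some $\lambda>0$,*
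$$z^N\to\lambda\Big(\sum_\theta q_\theta\, g(x_\theta)\,c_\theta\Big)c.$$

*Proof.* At $\delta=0$ the optimum is $x$, and the Hessian is negative definite. The implicit function theorem gives the expansion, with $z^N\in L$ and
$$\sum_\theta q_\theta a^N_\theta z^N_\theta y_\theta=\sum_\theta q_\theta\, g(x_\theta)\,y_\theta\quad\text{for all }y\in L.$$
Taking $y=z^N$ shows that $z^N$ is bounded and tends to zero off the support of $c$. Each limit point is therefore a multiple of $c$. Taking $y=c$ identifies the multiple. ∎

**Proof that $1\Rightarrow3$.** Fix a comparison and a point $t\in(0,1)$ at which the path is differentiable. Write $x=x(t)$ and $q=q(t)$, and let $\kappa$ be any positive, strictly increasing function. We change the belief and the utilities without changing the nearby optima.

Choose $\tilde u\in\mathcal U$ such that, near each payoff $r$ of $x$,
$$\tilde u'(\cdot)=\frac{u_t'(\cdot)}{\kappa(r)\,u_t'(r)}.$$
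This is possible because the values $\tilde u'(r)=1/\kappa(r)$ are strictly decreasing. For $s>t$, define $\tilde u_s$ by $\tilde u_s'=\tilde u'u_s'/u_t'$. It belongs to $\mathcal U$ and is more risk averse than $\tilde u$.

Let $\tilde\mu$ be proportional to $q\kappa(x)$. For $s$ near $t$, the vector $\tilde\mu\tilde u_s'(x(s))$ is proportional to $\mu u_s'(x(s))$. Hence $x(s)=x(\tilde\mu,\tilde u_s)$, and likewise $x=x(\tilde\mu,\tilde u)$. Property 1 gives $\tilde\mu\cdot x(s)\le\tilde\mu\cdot x$, so
$$\sum_\theta q_\theta\,\kappa(x_\theta)\,\dot x_\theta(t)\le0.$$
Let $\kappa$ approach the indicator of an upper half-line, and use $q\cdot\dot x(t)=0$. This shows that $\dot x(t)$ is safe, and Lemma A.1 applies. ∎

The next two arguments prove Proposition 4.2. When $M$ is the set of all full-support beliefs, every supporting price vector is proportional to $\mu u'(x)$ for some $\mu\in M$. They therefore also prove $4\Rightarrow3$ and $1\Rightarrow4$.

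**Ranked trades imply Property 3 on $M$.** Fix a comparison with $\mu\in M$. For each face $F$, let $T_F$ be the set of $t$ for which $x(t)$ is in the relative interior of $F$. There are finitely many faces, and each $T_F$ has only countably many isolated points. So almost every $t$ is a point of differentiability and a nonisolated point of some $T_F$.

At such a $t$, let $L=L(x(t))$, the direction space of $F$. Then $\dot x(t)\in L$, and $q(s)$ is orthogonal to $L$ for all $s\in T_F$. Differentiating along $T_F$ gives
$$\sum_\theta\big(-\mu_\theta u_t''(x_\theta)\big)\dot x_\theta y_\theta=\sum_\theta q_\theta\, g(x_\theta)\,y_\theta\quad\text{for all }y\in L,$$
where $g=(v'-u')/u_t'$. The function $g$ is an increasing function of $v'/u'$, so it is nonincreasing.

Lemma A.2 now gives (2). Changing the sign of a $c^k$ does not affect (2), so we may take each $c^k$ to be safe. By (1), all the coefficients are nonnegative. Thus $\dot x(t)$ is safe, and Lemma A.1 applies. ∎

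**Property 1 on $M$ implies ranked trades.** Suppose $x=x(\mu,u)$ with $\mu\in M$, and some elementary trade $c$ at $x$ is not ranked at $(x,q)$, where $q=\mu u'(x)$. Then $C$ takes both signs, at thresholds that we may choose not to be payoffs of $x$.

Let $F$ be the face with $x$ in its relative interior. Its normal cone spans $L(x)^\perp$. We make three small perturbations, redefining $\mu$ each time to be proportional to $q/u'(x)$. They leave $\mu$ in $M$ and preserve both signs of $C$.

- Move $x$ within $F$ so that two states have equal payoffs only if they do throughout $F$. Such states have equal values of $c$.
- Move $q$ into the relative interior of the normal cone of $F$.
- Adjust the values of $u'$ at the payoffs of $x$ so that $\mu\cdot c\ne0$. This is possible because $\mu\cdot c$ is proportional to $\sum_r u'(r)^{-1}\sum_{\theta:x_\theta=r}q_\theta c_\theta$, and some inner sum is nonzero.

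Replace $c$ by $-c$ if necessary, so that $\mu\cdot c>0$. Pick a threshold $s$ with $C(s)>0$, and a smooth nonincreasing $g\ge0$ with $g(x_\theta)=\mathbf 1\{x_\theta\le s\}$.

Let $u_N$ have the same first derivatives as $u$ at the payoffs of $x$. Give it absolute risk aversion $1$ at $x_\theta$ when $c_\theta\ne0$, and $N$ otherwise. The first perturbation makes this consistent. By Lemma A.3, $z^N$ tends to a positive multiple of $c$. Fix $N$ with $\mu\cdot z^N>0$.

For small $\delta>0$, the optimum on $x+L(x)$ given by Lemma A.3 lies in $F$. Its vector of weighted marginal utilities is orthogonal to $L(x)$ and close to a multiple of $q$, so it lies in the normal cone of $F$. This action is therefore optimal on $A$. It is chosen by a utility more risk averse than $u_N$, and its mean exceeds that of $x=x(\mu,u_N)$. Property 1 fails. ∎

### A.2 Theorem 3.2 Proof

Let $B$ be a block that is neither one-dimensional nor complete. A *dependency* is a vector $p\in\mathbb R^B$ with $\sum_rp_rr=0$. The dependencies form a space of dimension at least two, which contains a strictly positive vector. So the polytope $Q$ of nonnegative dependencies with coordinate sum one spans that space and is not a single point.

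**Step 1: a small submarket.** Some vertex $q^0$ of $Q$ has at least three elements in its support. Otherwise, every vertex would be supported on two collinear vectors. Every dependency would then restrict to a dependency on each line through the origin, and $B$ would split into lines.

The vertex $q^0$ and its neighbors span all dependencies. If every neighbor's support were disjoint from that of $q^0$, every dependency would restrict to a dependency on $\operatorname{supp}q^0$, and again $B$ would split. So there is a neighbor $q^1$ whose support meets that of $q^0$.

Let $S$ be the union of the two supports. Neither support contains the other, since both are vertices. Hence $|S|\ge4$. The points of $Q$ supported in $S$ form the edge $[q^0,q^1]$, whose midpoint is strictly positive on $S$. Thus $q^0$ and $q^1$ span the dependencies supported in $S$.

Choose one state for each element of $S$. Restricted to these states, the menu is $w+L$, where
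$$L=\{z\in\mathbb R^S:q^0\cdot z=q^1\cdot z=0\}.$$

**Step 2: an unranked trade.** Let $p=q^0-q^1$. It is a nonzero dependency with coordinate sum zero. As the return vectors are distinct, it has at least three nonzero coordinates.

Choose $j$ in the support of $q^0$ only and $i$ in the support of $q^1$ only. We can choose distinct $k,l\in S\setminus\{i,j\}$ with $k$ in both supports and $p_l\ne0$. Indeed, if some element of $S\setminus\{i,j\}$ lies in only one support, take it as $l$. If none does, take any $l\notin\{i,j\}$ with $p_l\ne0$, and any remaining element as $k$. After exchanging $(q^0,j)$ with $(q^1,i)$ if necessary, assume $p_l>0$.

Start with any $x\in\mathbb R^S$ such that
$$x_j>x_k>x_i>x_r\quad\text{for all other }r\in S. \tag{3}$$
If $p\cdot x<0$, raise $x_j$ until $p\cdot x=0$. If $p\cdot x>0$, lower $x_l$ until $p\cdot x=0$. Then add a constant so that $q^0\cdot x=q^1\cdot x=w$. The result lies in $w+L$ and still satisfies (3).

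Put $q=q^0+q^1$, $\alpha=q^0_k>0$, and $\beta=q^1_k>0$. The vectors of $L$ supported in $\{i,k,j\}$ form a line, spanned by the elementary vector $c$ with
$$q_ic_i=\beta,\qquad q_kc_k=-(\alpha+\beta),\qquad q_jc_j=\alpha.$$

**Step 3: the reversal.** Shift the origin of payoffs so that $x_i>0>x_r$ for all $r\notin\{i,k,j\}$. Choose $a>0$ so large that
$$\beta e^{-ax_i}>(\alpha+\beta)e^{-ax_k}\quad\text{and}\quad\alpha e^{ax_j}>(\alpha+\beta)e^{ax_k}. \tag{4}$$
For $N>a$ and $\delta>0$, define
$$u'(s)=e^{-as}+e^{-Ns},\qquad v'(s)=u'(s)\,(1+\delta e^{-as}).$$
Then $v$ is more risk averse than $u$. Let $\mu$ be supported on $S$ and proportional to $q/u'(x)$, so that $x$ is optimal for $u$.

As $N\to\infty$, the absolute risk aversion of $u$ tends to $a$ at positive payoffs and to infinity at negative ones. Apply Lemma A.3 with $g(s)=e^{-as}$. The optimum for $v$ is $y=x+\delta z^N+o(\delta)$, and the first inequality in (4) shows that $z^N$ tends to a positive multiple of $c$.

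Meanwhile $q_r/u'(x_r)$ tends to $q_re^{ax_r}$ for $r\in\{i,k,j\}$ and to zero otherwise. By the second inequality in (4), for each payoff $s$ of $x$ the sum
$$\sum_{r:\,x_r\ge s}\frac{q_r}{u'(x_r)}\,z^N_r$$
has a strictly positive limit. Fix $N$ large and then $\delta$ small. We obtain
$$\sum_{r:\,x_r\ge s}\mu_r(y_r-x_r)>0\quad\text{for every payoff }s\text{ of }x. \tag{5}$$
The lowest $s$ gives $\mathbb E_\mu y>\mathbb E_\mu x$. If $h$ is nondecreasing and convex, its right derivative $h'$ is nonnegative and nondecreasing. So (5) gives
$$\mathbb E_\mu h(y)-\mathbb E_\mu h(x)\ge\sum_r\mu_rh'(x_r)(y_r-x_r)\ge0.$$
Thus $y\succeq_{icx}x$.

**Step 4: full support.** Let $\mu^\varepsilon=(1-\varepsilon)\mu+\varepsilon\nu$, where $\nu$ is uniform on $\Theta$. Normalize $u(+\infty)=0$, so that $u(s)\le-e^{-as}/a$. No arbitrage then implies that the optimum $x^\varepsilon=x(\mu^\varepsilon,u)$ exists.

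Its expected utility is at least that of the riskless action. Hence each of its payoffs is at least $-O(\log(1/\varepsilon))$. By no arbitrage, $\|x^\varepsilon\|=O(\log(1/\varepsilon))$, so $\varepsilon\,\mathbb E_\nu x^\varepsilon\to0$.

Let $x^*\in A$ agree with $x$ on $S$. Since $u<0$,
$$(1-\varepsilon)\,\mathbb E_\mu u(x^\varepsilon)\ge\mathbb E_{\mu^\varepsilon}u(x^\varepsilon)\ge\mathbb E_{\mu^\varepsilon}u(x^*)\to\mathbb E_\mu u(x).$$
The restrictions of $x^\varepsilon$ to $S$ are therefore a maximizing sequence in the submarket. That problem has compact upper level sets and a unique optimum, so they converge to $x$. Hence $\mathbb E_{\mu^\varepsilon}x^\varepsilon\to\mathbb E_\mu x$.

The same argument applies to $v$ and $y$. The strict inequality between means thus persists for small $\varepsilon$, and the market is not risk-monotone. ∎

### A.3 Theorem 4.1 Proof

For a vector $q$ and a set of states $S$, let $q_S$ equal $q$ on $S$ and zero elsewhere.

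**Lemma A.4.** *Let $\sigma$ be submodular on positive prices. If $q$ supports $x$ and $p$ supports $y$, then for every $\rho>0$ the set $S=\{\theta:p_\theta/q_\theta<\rho\}$ satisfies $q_S\cdot(y-x)\le0$.*

*Proof.* Rescale $p$ so that $\rho=1$. Let $T=\Theta\setminus S$ and $m=p\vee q=q_S+p_T$. Take $\varepsilon\in(0,1)$ so small that $\delta=\varepsilon/(1-\varepsilon)$ satisfies $(1+\delta)p<q$ on $S$.

Submodularity, applied to $q$ and $m-\varepsilon q_S$, gives
$$\sigma(m)-\sigma(m-\varepsilon q_S)\le\sigma(q)-\sigma(q-\varepsilon q_S)\le\varepsilon\, q_S\cdot x.$$
Applied to $m$ and $(1+\delta)p$, it gives
$$\sigma(m+\delta p_T)-\sigma(m)\le\sigma((1+\delta)p)-\sigma((1+\delta)p-\delta p_T)\le\delta\, p_T\cdot y.$$
Now $m-\varepsilon q_S=(1-\varepsilon)(m+\delta p_T)$. By homogeneity, the second display implies $\sigma(m-\varepsilon q_S)\le(1-\varepsilon)\sigma(m)+\varepsilon\, p_T\cdot y$. Substituting in the first display,
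$$q_S\cdot x\ge\sigma(m)-p_T\cdot y\ge q_S\cdot y.\qquad∎$$

$(\Leftarrow)$ An endowment adds a linear function to $\sigma$, so we may take $e=0$. By Theorem 3.1 it suffices to prove Property 1. Let $x$ and $y$ be the optima in a comparison, and set
$$q=\mu u'(x),\qquad p=\mu v'(y),\qquad r=p/q,\qquad g=v'/u'.$$
Lemma A.4 implies that $\sum_\theta H(r_\theta)q_\theta(y_\theta-x_\theta)\le0$ for every nonnegative nonincreasing $H$.

If $y_\theta>x_\theta$, then $r_\theta<g(x_\theta)$. If $y_{\theta'}<x_{\theta'}$, then $r_{\theta'}>g(x_{\theta'})$. For such a pair of states, $r_{\theta'}\le r_\theta$ implies $g(x_{\theta'})<g(x_\theta)$, and so $x_\theta<x_{\theta'}$. Define
$$H(\rho)=\max\{1/u'(x_\theta):y_\theta>x_\theta,\ r_\theta\ge\rho\},$$
with $\max\emptyset=0$. This function is nonnegative and nonincreasing. We have $H(r_\theta)\ge1/u'(x_\theta)$ where $y_\theta>x_\theta$, and $H(r_\theta)\le1/u'(x_\theta)$ where $y_\theta<x_\theta$. Therefore
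$$\mathbb E_\mu(y-x)=\sum_\theta\frac{q_\theta(y_\theta-x_\theta)}{u'(x_\theta)}\le\sum_\theta H(r_\theta)\,q_\theta(y_\theta-x_\theta)\le0.$$

$(\Rightarrow)$ Suppose $\sigma$ is not submodular. For $\eta>0$, put $f(s)=(1-e^{-\eta s})/\eta$ and
$$V(q)=\max_{x\in A}\sum_\theta q_\theta f(x_\theta).$$
As $\eta\downarrow0$, $V$ converges pointwise to $\sigma$. Fix $\eta$ so small that $V$ is not submodular.

The maximizer $\xi(q)$ is unique, and $\partial V/\partial q_j=f(\xi_j(q))$. If each such derivative were nonincreasing in the other prices, $V$ would be submodular. So there are $q\gg0$, states $i\ne j$, and $\varepsilon>0$ such that $\xi_j(q')>\xi_j(q)$, where $q'$ is $q$ with its $i$th coordinate multiplied by $1+\varepsilon$.

Let $K$ bound the absolute payoffs in $A$. Choose $e$ so that the intervals $I_\theta=[e_\theta-K,e_\theta+K]$ are disjoint, with $I_i$ lowest and $I_j$ highest. Choose $u\in\mathcal U$ with $u'(s)=\gamma_\theta e^{-\eta(s-e_\theta)}$ on $I_\theta$. This is possible if the positive constants $\gamma_\theta$ fall fast enough from each interval to the next.

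Let $\mu$ be proportional to $q/\gamma$. Let $v'=u'g$, where $g$ is smooth, positive, and nonincreasing, and equals $1+\varepsilon$ on $I_i$ and $1$ on the other intervals. On $A+e$, the optima for $u$ and $v$ are $e+\xi(q)$ and $e+\xi(q')$.

These optima do not depend on $\gamma_j$, and $\mu$ concentrates on state $j$ as $\gamma_j\downarrow0$. For small $\gamma_j$, the more risk-averse DM therefore has the larger mean. ∎

### A.4 Corollary 4.3 Proof

Suppose each block is one-dimensional or complete. The investor's problem separates across blocks, so it suffices to prove Property 3 conditional on each block's event of positive probability.

On a complete block, an optimum exists only if every return vector has positive probability, since any proper subset of the block is linearly independent. Theorem 3.2 then applies.

On a one-dimensional block, the Arrow–Pratt theorem says that the more risk-averse investor's position lies between zero and the other's. So $y-w=\lambda(x-w)$ for some $\lambda\in[0,1]$, and the distribution function of $y$ crosses that of $x$ once, from below. For such a pair, a weak preference for $y$ survives every strictly increasing concave transformation of utility (Jewitt, 1987).

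Since $v$ prefers $y$, so does every more risk-averse utility. Unless the two payoffs agree almost surely, $u$ strictly prefers $x$, so no less risk-averse utility can weakly prefer $y$. This proves Property 3 for strictly increasing $\phi$ and $\psi$. The general case follows by taking limits.

Now suppose a block $B$ is neither one-dimensional nor complete. By no arbitrage, its convex cone equals its span. Form a finite subset of $B$ that contains:

- a basis of the span;
- enough vectors to generate the span as a convex cone;
- for each division of the basis into two nonempty parts, a vector lying in the span of neither part (one exists because $B$ does not split); and
- at least $\dim\operatorname{span}B+2$ vectors in total.

This subset is free of arbitrage and is a single block that is neither one-dimensional nor complete. Steps 1–3 of Appendix A.2 apply to it. ∎
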